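\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[Free Stable Laws and Haagerup $L^p$ Spaces]{Non-Commutative Free Stable Laws and Haagerup $L^p$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{claim}{}[section]
\newtheorem{defn}[claim]{Definition}
\newtheorem{thm}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\newtheorem{prop}[claim]{Proposition}
\newtheorem{cor}[claim]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

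\begin{document}

\begin{abstract}
We classify the stable laws of tracial operator-valued free probability, and describe the domains of attraction of those that are not semicircular. The results cover all tuples of non-commuting selfadjoint variables, and all tight variables over an arbitrary tracial von Neumann algebra. A stable law of index $\alpha<2$ is given by a shift and a selfadjoint element of a Haagerup space $L^\alpha(\cN)$, where the von Neumann algebra $\cN$ is an invariant of the law. Every type III factor with separable predual occurs, already for pairs. A stable tuple is a limit of matrices if and only if $\cN$ is QWEP.
\end{abstract}

\maketitle

\section{Introduction and notations}

This paper determines the limits of normalized sums of free, identically distributed operator-valued random variables, with no assumption on moments.

In classical probability these limits are L\'evy's stable laws (see \cite{feller}). A non-Gaussian stable law on $\R^d$ is given by an index $\alpha\in(0,2)$, a shift and a finite measure on the unit sphere, and its domain of attraction is described by regular variation. For one free variable, the stable laws were found by Bercovici and Voiculescu \cite{BV} and their domains of attraction by Bercovici and Pata \cite{BP}. In the operator-valued and multivariate settings we have Voiculescu's central limit theorem \cite{voi95}, the L\'evy--Hin\v cin formula of Popa and Vinnikov \cite{PV} (see also \cite{speicher}), the limit theorems of \cite{BPV} and the L\'evy--It\^o decomposition of \cite{yang}. These concern distributions with moments of all orders, so the only stable laws they reach are semicircular. For unbounded variables, Williams \cite{williams} constructed the $R$-transform over finite dimensional algebras. He also showed that it may fail to exist in infinite dimensions, and that the Cauchy transform on the matricial upper half-plane does not determine the distribution. Beyond one selfadjoint variable, the classifications known to us treat laws described by an ordinary measure, such as commuting bi-free pairs \cite{HHW} and $R$-diagonal elements \cite{kargin}.

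We show that in general the measure on the sphere must be replaced by a von Neumann algebra $\cN$ and an element of its Haagerup space $L^\alpha(\cN)$. All our variables live in tracial algebras, yet $\cN$ need not be semifinite. The reason is that the L\'evy measure is a semifinite trace, stability produces a flow that scales this trace, and such flows are dual to modular groups \cite{takesaki}. The closest precedent we know is Junge's construction \cite{junge} of non-commutative $p$-stable variables from elements of tracial $L^p$ spaces, made for the purpose of Banach space embeddings.

There are four further sections. Section 2 adapts subordination and the Voiculescu transform to unbounded variables. Section 3 constructs a stable law from each selfadjoint element of a Haagerup space. Section 4 shows that regular variation implies convergence to these laws and, conversely, recovers $\cN$ from any convergent sequence of normalized sums. Section 5 contains the main results. Theorem \ref{main} is the classification, with the domains of attraction. Theorem \ref{tuples} specializes it to tuples, shows that the laws for which $\cN$ is a type III$_1$ factor are dense, and characterizes the stable laws that have matrix models. Throughout, sums are normalized by scalars and centered by operators.

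We now fix notations. By $(\cB,\tau)$ we denote a von Neumann algebra with a faithful normal tracial state. A \emph{variable} is a selfadjoint operator $X$ affiliated with a tracial von Neumann algebra $(\cM,\tau)\supseteq(\cB,\tau)$. The trace preserving expectation onto $\cB$ is $E$; it is applied to matrices entrywise, and freeness refers to $E$. We write $\one(|X|>t)$ and the like for spectral projections. Put
\[
g(t)=\frac{t}{i-t},\qquad\text{so that}\qquad ig(t)=\frac{t}{1+t^2}-i|g(t)|^2 .
\]
The Cayley transform $1+2g$ identifies $\widehat\R=\R\cup\{\infty\}$ with the circle.

A \emph{letter} is a function $f=g\tilde f$ with $\tilde f\in C(\widehat\R)$. A \emph{word} of length $k\geq1$ is an expression $W=b_0f_1b_1\cdots f_kb_k$ with letters $f_j$ and $b_j\in\cB$, and $W(X)=b_0f_1(X)b_1\cdots f_k(X)b_k$. A word is \emph{basic} if its letters are $g$ or $\bar g$, and \emph{compactly supported} if its letters lie in $C_c(\R\setminus\{0\})$. A letter vanishing near $0$ is a product of two such letters, so words in these letters may be regarded as having length at least $2$.

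The \emph{distribution} of $X$ is the map $W\mapsto EW(X)$. We write $X_n\to X$ if $\|EW(X_n)-EW(X)\|\to0$ for all $W$. By the Stone--Weierstrass theorem it suffices to test basic words. We will often use the Cauchy--Schwarz inequality
\begin{equation}\label{cs}
\|E[f(X)\,v\,f'(X)]\|\leq\|v\|\,\|E|f|^2(X)\|^{1/2}\,\|E|f'|^2(X)\|^{1/2},\qquad v\in M_k(\cM).
\end{equation}

\begin{defn}
A variable $X$ is \emph{tight} if $\|E\one(|X|>t)\|\to0$ as $t\to\infty$. It is \emph{attracted} to $Y$ if there are $r_n>0$ and selfadjoint $\gamma_n\in\cB$ such that, for free copies $X^{(j)}$ of $X$,
\begin{equation}\label{attr}
r_n^{-1}\bigl(X^{(1)}+\dots+X^{(n)}\bigr)-\gamma_n\to Y .
\end{equation}
A variable $Y\notin\cB$ is \emph{stable} if, for $X=Y$ and suitable $r_n,\gamma_n$, the left side of \eqref{attr} has the distribution of $Y$ for every $n$.
\end{defn}

If $\dim\cB<\infty$, every variable is tight. If $\dim\cB=\infty$, tightness is a restriction, and we do not treat variables that fail it.

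\section{Sums of free variables: the non-commutative transforms}

\subsection{Preliminaries}

As in \cite{williams}, both half-planes are needed. For $J=\diag(\varepsilon_1i,\dots,\varepsilon_ki)$ with $\varepsilon_j=\pm1$, let $\Omega_J$ be the set of upper triangular $w\in M_k(\cB)$ for which every $\varepsilon_j\im w_{jj}$ is positive and invertible. It is open and convex in the space of upper triangular matrices, and contains the balls
\[
D_y=\{w:\|w-yJ\|<y/2\},\qquad y>0.
\]
Let $\Omega$ be the disjoint union of all the $\Omega_J$. The piece $\Omega_i$ is the upper half-plane of $\cB$. Statements about $D_y$ are meant for every $J$, and an element of an algebra is identified with the corresponding multiple of the identity matrix.

A locally bounded sequence of holomorphic maps on $\Omega_J$ is equicontinuous. If it converges pointwise on a non-empty open set, then it converges pointwise on $\Omega_J$ to a holomorphic map, by Vitali's theorem on complex lines.

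Let $x$ be a selfadjoint measurable operator in a semifinite algebra containing a unital homomorphic image of $\cB$. For $w\in\Omega$, the resolvent $(w-x)^{-1}$ is bounded, locally uniformly in $w$ and independently of $x$. With $c=w-i$, put
\[
\Psi_x(w)=w(w-x)^{-1}w-w=x+x(w-x)^{-1}x,\qquad Q_x(w)=c(w-x)^{-1}c-c .
\]
Then $\Psi_{x/y}(w)=y^{-1}\Psi_x(yw)$, and $\|Q_x\|\leq15$ on $D_1$. Let $R=(i-x)^{-1}=-i(1+g(x))$. From $(w-x)^{-1}=R-RcR+Rc(w-x)^{-1}cR$ and the resolvent identity we obtain
\begin{align}
\Psi_x(w)&=ig(x)+g(x)Q_x(w)g(x),\label{key}\\
Q_x(w)-Q_{x'}(w)&=-ic\bigl(1-(w-x)^{-1}c\bigr)\bigl(g(x)-g(x')\bigr)\bigl(1-c(w-x')^{-1}\bigr)c.\label{diff}
\end{align}

For a variable $X$, let $G_X(w)=E(w-X)^{-1}$ and $\psi_X=E\Psi_X$. Since $\im\psi_X(i)=-E|g|^2(X)$, relations \eqref{cs}, \eqref{key} and scaling give
\begin{equation}\label{harn}
\|\psi_X(w)-\psi_X(i)\|\leq C(w)\|\im\psi_X(i)\|,\qquad \sup_{D_y}\|\psi_X\|\leq16\|\psi_X(iy)\|.
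\end{equation}
Here and below, $C(w)$ is locally bounded and independent of $X$. For $w\in\Omega_i$ and $K=(w-x)^{-1}x$ we have $-\im\Psi_x(w)=K^*(\im w)K$ and $g(x)=(1+Rc)K$. Hence $\|\im\psi_X(i)\|\leq C(w)\|\psi_X(w)\|$, and by \eqref{harn}
\begin{equation}\label{harn2}
\|\psi_X(i)\|\leq C(w)\|\psi_X(w)\|,\qquad w\in\Omega_i .
\end{equation}

Since $iyG_X(iy)=1+Eg(X/y)$, the variable $X$ is tight if and only if $iyG_X(iy)\to1$ as $y\to\infty$. In particular, tightness is preserved by dilations and by selfadjoint shifts from $\cB$.

\begin{lemma}\label{dict}
\emph{(i)} For $w\in D_1$, the entries of $(w-x)^{-1}$ and $Q_x(w)$ are norm limits, uniformly in $x$, of fixed sums of elements of $\cB$ and basic words in $x$.

\emph{(ii)} For each basic word $W$ there is a finite sum $\Lambda_W$ of maps of the form $\Psi\mapsto b\,[w^{-1}\Psi(w)w^{-1}]_{1k}\,b'$, with $w\in\Omega$, such that $W(x)=\Lambda_W(\Psi_x)$ for all $x$. If $W$ has length at least $2$, then $\Lambda_W$ vanishes on constants.

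\emph{(iii)} $X_n\to X$ if and only if $G_{X_n}\to G_X$ pointwise on $\Omega$. If $G_{X_n}\to G$ pointwise and $iyG(iy)\to1$, then $G=G_X$ for a tight variable $X$.
\end{lemma}

\begin{proof}
Part (i) is the Neumann series around $J$. For (ii), let $w$ be bidiagonal, with diagonal $z_j=\pm i$ and superdiagonal $-b_j$. The $(1,k)$ entry of $(w-x)^{-1}$ is $(z_1-x)^{-1}b_1\cdots b_{k-1}(z_k-x)^{-1}$. So $W(x)$ is a constant plus a sum of such entries, multiplied on both sides by elements of $\cB$. Subtract $W(0)=0$ and use $(w-x)^{-1}-w^{-1}=w^{-1}\Psi_x(w)w^{-1}$. If the length is at least $2$ and $x$ is bounded, then $W(tx)=O(t^2)$ while $\Psi_{tx}=tx+O(t^2)$, so $\Lambda_W(x)=0$.

The first claim in (iii) follows from (i), (ii) and Vitali's theorem. For the second, consider the unitary $(1+2g(X_n))_n$ in a tracial ultraproduct. The mass of its spectral measure at $-1$ is at most $\lim_n\tau|g|^2(X_n/y)=1-\re\tau(iyG(iy))$ for all $y$, hence is zero. So this unitary is $1+2g(X)$ for a variable $X$. Then $EW(X)$ is a weak cluster point of the convergent sequence $EW(X_n)$. Thus $X_n\to X$ and $G_X=G$, and $X$ is tight.
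\end{proof}

Suppose that $X$ is tight. Then $E(1+X^2)^{-1}$ is invertible, and a positive multiple of it is dominated by $\mp\im G_X(w)$ for $w\in\Omega_{\pm i}$. Hence $G_X(w)$ is invertible for these $w$, and by triangularity for all $w\in\Omega$. Put
\[
F_X(w)=G_X(w)^{-1},\qquad h_X(w)=w-F_X(w),\qquad T=(w-X)^{-1}F_X(w)-1 .
\]
Then $ET=0$. Expanding $\im F_X=-F_X^*(\im G_X)F_X$ gives
\begin{equation}\label{imF}
\im F_X(w)=\im w+E[T^*(\im w)T],
\end{equation}
so $F_X(\Omega_J)\subseteq\Omega_J$. The transforms $h=h_X(w)$ and $\psi=\psi_X(w)$ agree to first order:
\begin{equation}\label{hpsi}
h=\psi-\psi(w+\psi)^{-1}\psi,\qquad \psi=h+h(w-h)^{-1}h .
\end{equation}
For $r>0$ and selfadjoint $\beta\in\cB$ we have
\begin{equation}\label{affine}
h_{X/r}(w)=r^{-1}h_X(rw),\qquad h_{X-\beta}(w)=h_X(w+\beta)-\beta .
\end{equation}

A holomorphic map $\phi$ on $\Omega$, with upper triangular values, will be called \emph{admissible} if $\sup_{D_y}\|\phi\|=o(y)$ as $y\to\infty$. For tight $X$, both $\psi_X$ and $h_X$ are admissible, by \eqref{harn} and \eqref{hpsi}.

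\begin{remark}\label{inv}
Suppose that $\|\phi\|\leq y/16$ on $D_y$. Then $w\mapsto w+\phi(w)$ maps $D_y$ into $\Omega_J$. It is injective on the ball of radius $y/4$ around $yJ$, and the image of this ball contains the ball of radius $y/8$ around $yJ$.
\end{remark}

Indeed, $\|\phi'\|\leq1/4$ on the ball of radius $y/4$ by the Cauchy estimate, and the contraction principle applies.

\subsection{Subordination and the Voiculescu transform}

For bounded variables on the upper half-plane, the next result is the usual subordination (see \cite{BPV}). The proof uses the resolvent expansion of Haagerup and Lehner (\cite{haagR}, \cite{lehner}).

\begin{prop}\label{sub}
Let $X$ be tight and let $S$ be the sum of $n\geq2$ free copies of $X$.

\emph{(i)} If $w$ and $b=w+(n-1)h_X(w)$ both lie in $\Omega_J$, then $G_S(b)=G_X(w)$.

\emph{(ii)} $S$ is tight, and $h_S(b)=n\,h_X\bigl(\frac1nb+\frac{n-1}nF_S(b)\bigr)$ for all $b\in\Omega$.
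\end{prop}

\begin{proof}
Put $F=F_X(w)$, $\Phi(v)=E[T^*vT]$ and $V=\diag(\varepsilon_j\im w_{jj})$. We have $b=nw-(n-1)F$. By \eqref{imF}, if $T$ is replaced by its diagonal part, then $V-(n-1)\Phi(V)$ becomes $\diag(\varepsilon_j\im b_{jj})$, which is positive and invertible. Conjugating $w$ by $\diag(\delta^{-1},\dots,\delta^{-k})$ conjugates $b$, $T$, $G_S(b)$ and $G_X(w)$ in the same way, and multiplies their $(j,l)$ entries by $\delta^{l-j}$. Taking $\delta$ small, we may assume that $(n-1)\Phi(V)\leq qV$ with $q<1$.

Let $T_1,\dots,T_n$ be the free copies of $T$. The products $T_{j_1}\cdots T_{j_m}$ with distinct neighbouring indices are centered and mutually orthogonal. Their sum $\Sigma_m$ satisfies
\[
E[\Sigma_m^*V\Sigma_m]=n(n-1)^{m-1}\Phi^m(V)\leq2q^mV .
\]
So $P=1+\sum_{m\geq1}\Sigma_m$ converges in $L^2$ and $EP=1$. Let $P_j$ be the same sum without the products that begin with $T_j$. Then $P=(1+T_j)P_j$, that is, $(w-X^{(j)})P=FP_j$. In the algebra of affiliated operators,
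\[
(b-S)P=F\Bigl(\sum_jP_j-(n-1)P\Bigr)=F .
\]
Hence $G_S(b)F=EP=1$, which is (i).

By Remark \ref{inv}, for large $y$ every $b$ near $yJ$ arises as in (i) from some $w\in D_y$. For $b=iy$ we get $w=iy+o(y)$, so $iyG_S(iy)=iy(w-h_X(w))^{-1}\to1$ and $S$ is tight. The formula in (ii) restates (i) for $b$ near $yJ$, and extends to $\Omega_J$ by analyticity.
\end{proof}

\begin{defn}
An admissible map $\phi$ is the \emph{Voiculescu transform} of a tight variable $Y$ if, for all large $y$,
\begin{equation}\label{voic}
G_Y(w+\phi(w))=w^{-1},\qquad w\in D_y .
\end{equation}
\end{defn}

When $\phi$ exists, it and the distribution of $Y$ determine each other. This follows from Remark \ref{inv}, applied to $\phi$ and to $-h_Y$, and analyticity. The variable $rY+\gamma$ has transform $r\phi(\cdot/r)+\gamma$. The sum of $n$ free copies of $Y$ has transform $n\phi$, by Proposition \ref{sub}(i) at the point $w+\phi(w)$. Finally, if $\|\phi\|\leq y/16$ on $D_y$ for all $y\geq y_0$, then \eqref{voic} holds on the connected set $\bigcup_{y\geq y_0}D_y$ as soon as it holds on a non-empty open subset.

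\begin{lemma}\label{cont}
Let $\phi$ be admissible and let $Y_n$ be variables. Suppose that for all large $y$ and all $w\in D_y$ there are $b_n\to w+\phi(w)$ with $G_{Y_n}(b_n)\to w^{-1}$. Then $Y_n$ converges to a tight variable with Voiculescu transform $\phi$. This applies, in particular, if the $Y_n$ have Voiculescu transforms that are admissible uniformly in $n$ and converge pointwise to $\phi$.
\end{lemma}

\begin{proof}
By equicontinuity, $G_{Y_n}(w+\phi(w))\to w^{-1}$. By Remark \ref{inv} and Vitali's theorem, $G_{Y_n}$ converges on $\Omega$ to some $G$. Solving $w+\phi(w)=iy$ gives $G(iy)=(iy+o(y))^{-1}$, so Lemma \ref{dict}(iii) applies.
\end{proof}

The following criterion is modelled on \cite{BP} and \cite{BPV}.

\begin{prop}\label{crit}
Let $X_n$ be tight and let $S_n$ be the sum of $n$ free copies of $X_n$. Then $S_n$ converges to a tight variable $Y$ if and only if $nh_{X_n}$ converges pointwise to an admissible map $\phi$. In this case $\phi$ is the Voiculescu transform of $Y$, and both $nh_{X_n}$ and $n\psi_{X_n}$ are locally bounded and converge to $\phi$.
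\end{prop}

\begin{proof}
Suppose that $S_n\to Y$. Proposition \ref{sub}(ii) gives, for each $b\in\Omega$, points $w_n$ with
\begin{equation}\label{sublim}
w_n\to F_Y(b),\qquad nh_{X_n}(w_n)\to h_Y(b).
\end{equation}
So under either hypothesis, $h_{X_n}(w_n)=O(1/n)$ for some sequence $w_n$ converging in $\Omega_i$. By \eqref{hpsi}, \eqref{harn2} and \eqref{harn}, the sequences $n\psi_{X_n}$ and $nh_{X_n}$ are then locally bounded on $\Omega$, and their difference tends to $0$.

If $nh_{X_n}\to\phi$, apply Lemma \ref{cont} and Proposition \ref{sub}(i) with $b_n=w+(n-1)h_{X_n}(w)$.

If $S_n\to Y$, then \eqref{sublim} and equicontinuity show that $nh_{X_n}$ converges on $F_Y(\Omega_J)$. This set contains the ball of radius $y/8$ around $yJ$ for large $y$. So $nh_{X_n}$ converges on $\Omega$ to a holomorphic $\phi$ with $\phi\circ F_Y=h_Y$. In particular \eqref{voic} holds on these balls, and $\phi(iy)=o(y)$ by Remark \ref{inv}. The second inequality in \eqref{harn} passes to $\phi$, so $\phi$ is admissible.
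\end{proof}

\section{Stable laws: the construction}

\subsection{Haagerup spaces and spectral data}

We recall some facts from \cite{haagLp} and \cite{FK}. The \emph{core} of a von Neumann algebra $\cN$ is its crossed product $\cA$ by the modular group of a faithful normal semifinite weight. It carries the dual flow $\theta$, with fixed algebra $\cN$, and a canonical semifinite trace with $\Tr\circ\theta_s=e^{-s}\Tr$. The space $L^\alpha(\cN)$ consists of the $\Tr$-measurable operators $a$ with $\theta_s(a)=e^{-s/\alpha}a$. They satisfy $\Tr\one(|a|>t)=\|a\|_\alpha^\alpha\,t^{-\alpha}$. Through $a\mapsto a_+^\alpha-a_-^\alpha\in L^1(\cN)=\cN_*$, the selfadjoint elements correspond to the hermitian normal functionals on $\cN$.

\begin{defn}\label{datum}
Let $0<\alpha<2$. An \emph{$\alpha$-datum} $(\cN,\pi,a)$ consists of a von Neumann algebra $\cN$, a unital normal $*$-homomorphism $\pi:\cB\to\cN$ and a non-zero selfadjoint $a\in L^\alpha(\cN)$ such that, for some constant $C$,
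\begin{equation}\label{bdd}
\Tr\bigl(\pi(b)\one(|a|>1)\bigr)\leq C\tau(b),\qquad b\geq0 .
\end{equation}
It is \emph{minimal} if the $W(a)$, for compactly supported words $W$, span a $\sigma$-weakly dense subspace of the core. Two data are \emph{isomorphic} if an isomorphism of their algebras matches the maps $\pi$ and the elements $a$.
\end{defn}

Here $\cB$ acts through $\pi$, which we omit from the notation. Condition \eqref{bdd} is automatic if $\dim\cB<\infty$. If $a\geq0$ corresponds to a faithful normal state $\omega$, minimality says that $\cN$ is generated by the modular translates $\sigma^\omega_t(\pi(\cB))$.

Define the positive bimodule map $\EE:L^1(\cA,\Tr)\to L^1(\cB)$ by $\tau(b\,\EE x)=\Tr(bx)$. By \eqref{bdd}, $\mu_\pm=\EE\one(\pm a>1)$ belong to $\cB$. Since $\EE\circ\theta_s=e^{-s}\EE$, we have
\begin{equation}\label{radial}
\EE f(a)=\int_0^\infty\bigl(f(t)\mu_++f(-t)\mu_-\bigr)\,\alpha t^{-\alpha-1}dt
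\end{equation}
for bounded Borel functions with $f(t)=O(t^2)$ at $0$. Inequality \eqref{cs} holds with $\EE$ and $a$ in place of $E$ and $X$. To see this, use $|\Tr(b^*f(a)vf'(a)b')|\leq\|v\|\,\|\bar f(a)b\|_2\|f'(a)b'\|_2$ and $\|f(a)b\|_2^2\leq\|\EE|f|^2(a)\|\,\|b\|_2^2$. Hence $\EE W(a)\in\cB$ for words of length at least $2$. For selfadjoint $\gamma\in\cB$, formula \eqref{key} shows that
\begin{equation}\label{phi}
\begin{split}
\phi_{a,\gamma}(w)&=\gamma+\EE\Bigl[w(w-a)^{-1}w-w-\frac{a}{1+a^2}\Bigr]\\
&=\gamma-i\,\EE|g|^2(a)+\EE\bigl[g(a)Q_a(w)g(a)\bigr]
\end{split}
\end{equation}
is well defined and holomorphic on $\Omega$.

\subsection{Existence and uniqueness}

\begin{thm}\label{exist}
For every $\alpha$-datum and every $\gamma$, the map $\phi_{a,\gamma}$ is the Voiculescu transform of a tight variable $Y_{a,\gamma}$, which is stable with $r_n=n^{1/\alpha}$. Its distribution determines $\alpha$, $\gamma$ and, if the datum is minimal, the isomorphism class of the datum.
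\end{thm}

\begin{proof}
Let $a_m=f_m(a)$, where $f_m(t)=0$ for $|t|\leq1/m$ and $f_m(t)=\operatorname{sgn}(t)\min(|t|,m)$ otherwise. Define $\phi_m$ by \eqref{phi} with $a_m$ in place of $a$. Both $\|g(a_m)-g(a)\|$ and $\|\EE|g(a_m)-g(a)|^2\|$ tend to $0$, so $\phi_m\to\phi_{a,\gamma}$ pointwise by \eqref{diff} and \eqref{cs}. For $y\geq1$, the function
\[
\Bigl|\frac{iyt}{iy-t}-\frac t{1+t^2}\Bigr|=|g(t)|^2\Bigl(\frac{1+y^2t^2}{y^2+t^2}\Bigr)^{1/2}
\]
increases with $|t|$, is at most $y|g(t)|^2$, and is $o(y)$ for fixed $t$. By \eqref{radial} and the proof of \eqref{harn},
\begin{equation}\label{unif}
\sup_{D_y}\|\phi_m\|\leq16\|\phi_m(iy)\|\leq16\|\gamma\|+\bigl(\|\mu_+\|+\|\mu_-\|\bigr)\,o(y),
\end{equation}
where $o(y)$ depends only on $\alpha$. The same bound holds for $\phi_{a,\gamma}$.

Apply the Fock module construction of \cite[Section 3]{PV} (see also \cite{speicher}) to the span of $\cA a_m\cB$, with inner product $\EE(x^*x')$. Take the sum of the creation and annihilation operators of the vector $a_m$, the preservation operator of multiplication by $a_m$, and the constant $\kappa_1=\gamma+\EE[a_m-a_m(1+a_m^2)^{-1}]$. This is a bounded selfadjoint operator $Y_m$ whose free cumulants are $\kappa_1$ and
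\[
\kappa_k(b_1,\dots,b_{k-1})=\EE[a_mb_1a_m\cdots b_{k-1}a_m],\qquad k\geq2.
\]
The forms $\tau(\kappa_k(b_1,\dots,b_{k-1})b_k)$ are cyclically invariant. So in the moment-cumulant expansion of $\tau E[Y_mb_1\cdots Y_mb_k]$, the term of each non-crossing partition is unchanged when the partition and the $b_j$ are rotated together. Thus $\tau\circ E$ is a trace, and in its GNS representation $Y_m$ is a variable. Since $\phi_m(w)=\sum_k\kappa_k(w^{-1},\dots,w^{-1})$ for small $\|w^{-1}\|$, the $R$-transform identity of \cite{voi95} shows that $Y_m$ has Voiculescu transform $\phi_m$. Now \eqref{unif} and Lemma \ref{cont} produce $Y_{a,\gamma}$.

For $e^{-s}=n$ and $r=n^{1/\alpha}$ we have $\theta_s(a)=ra$ and $\EE\circ\theta_s=n\EE$. So $n\phi_{a,\gamma}(w)$ and $r\phi_{a,\gamma}(w/r)$ differ by a selfadjoint constant. Likewise
\begin{equation}\label{index}
-\tau\im\phi_{a,\gamma}(iy)=y^{1-\alpha}\Tr|g|^2(a)>0 .
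\end{equation}
Hence $Y_{a,\gamma}\notin\cB$, and $Y_{a,\gamma}$ is stable.

The distribution determines $\alpha$ by \eqref{index}, and $\gamma=\re\phi_{a,\gamma}(i)$. By Lemma \ref{dict}(ii), $\EE W(a)=\Lambda_W(\phi_{a,\gamma})$ for basic words of length at least $2$. By \eqref{cs} and the Stone--Weierstrass theorem, this determines $\EE W(a)$ for all words of length at least $2$. So if two minimal data give the same distribution, then $W(a)\mapsto W(a')$, for compactly supported $W$, is a trace preserving isomorphism between $\sigma$-weakly dense $*$-algebras of integrable elements of the cores. The $L^2$-closure of such an algebra is an $\cA$-subbimodule with full central support, hence is all of $L^2(\cA)$. The map therefore extends to a trace preserving isomorphism of the cores. It matches $\pi$ and $a$, and so also the flows, and restricts to an isomorphism of the data.
\end{proof}

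\section{Stable laws: the limits of normalized sums}

\subsection{Regular variation}

We will use the following classical fact \cite[VIII.8, Lemma 3]{feller}. Let $u\geq0$ be non-increasing, let $r_n\to\infty$, and suppose that $nu(r_ny)$ has a finite positive limit for every $y>0$. Then this limit is $Cy^{-\alpha}$ for some $\alpha\geq0$, and $u$ varies regularly with index $-\alpha$. If $\alpha>0$, it follows by monotonicity that
\begin{equation}\label{rn}
r_n=n^{1/\alpha+o(1)},\qquad r_{m_n}/r_n\to t^{1/\alpha}\quad\text{whenever }m_n/n\to t>0 .
\end{equation}
In particular $r_{n+1}/r_n\to1$, so every large $r$ lies in some interval $[r_n,2r_n]$.

\begin{lemma}\label{scal}
Let $X$ be tight, $r_n\to\infty$, and let $\gamma_n\in\cB$ be selfadjoint. Let $\chi$ denote one of the transforms $h$, $\psi$. Suppose that $n\chi_{X/r_n}-\gamma_n$ is locally bounded and converges pointwise to an admissible $\phi$ with $\im\phi(i)\neq0$. Then $-\tau\im\phi(iy)=Cy^{1-\alpha}$ for some $C>0$ and $\alpha\in(0,2]$, and \eqref{rn} holds. If $\alpha<2$, then $\gamma_n/n\to0$, and the hypothesis holds for both $h$ and $\psi$, with the same $\gamma_n$ and $\phi$.
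\end{lemma}

\begin{proof}
The function $z\mapsto-\tau\chi_X(z)$ has non-negative imaginary part on the complex upper half-plane. By its Nevanlinna representation, $u(y)=-\tau\im\chi_X(iy)/y$ is non-increasing and $y^2u(y)$ is non-decreasing. We have $nu(r_ny)\to-\tau\im\phi(iy)/y$. The limit is positive at $y=1$, hence everywhere by the two monotonicities. So it equals $Cy^{-\alpha}$ with $0\leq\alpha\leq2$, and $\alpha>0$ because $\phi$ is admissible.

Let $\alpha<2$. Since $\chi_{X/r}(w)=r^{-1}\chi_X(rw)$, boundedness on the segment $[i,4i]$ gives, for $r\in[r_n,2r_n]$,
\[
\|\chi_X(2ir)-\chi_X(ir)\|\leq C'r_n/n=r^{1-\alpha+o(1)} .
\]
Summing dyadically, $\|\chi_X(ir)\|\leq r^{\max(0,1-\alpha)+o(1)}$. Therefore
\[
\|\chi_{X/r_n}(i)\|\leq n^{-\min(1,1/\alpha)+o(1)}=o(n^{-1/2}).
\]
So $\gamma_n=o(\sqrt n)$, and $\chi_{X/r_n}=o(n^{-1/2})$ locally uniformly. By \eqref{hpsi}, $n(h_{X/r_n}-\psi_{X/r_n})\to0$ locally uniformly.
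\end{proof}

\begin{defn}
A variable $X$ is \emph{regularly varying} along $r_n\to\infty$, with $\alpha$-datum $(\cN,\pi,a)$, if
\begin{equation}\label{rv}
\|\,nEW(X/r_n)-\EE W(a)\|\to0
\end{equation}
for every word $W$ whose letters vanish near $0$.
\end{defn}

\begin{prop}\label{suff}
Such a variable is tight, and \eqref{attr} holds with $Y=Y_{a,0}$ and $\gamma_n=nE[r_nX(r_n^2+X^2)^{-1}]$.
\end{prop}

\begin{proof}
Let $u(r)=\tau\one(|X|>r)$. Words with one letter show that $nu(r_ny)\to\|a\|_\alpha^\alpha y^{-\alpha}$ and that $n\|E\one(|X|>r_n)\|$ is bounded. So $u$ varies regularly, \eqref{rn} holds, and $\|E\one(|X|>r)\|\leq Cu(r)$ for all large $r$. Hence $X$ is tight. By Karamata's theorem \cite[VIII.9]{feller}, for large $r$,
\[
\|E[X^2\one(|X|\leq r)]\|\leq\int_0^r2s\,\|E\one(|X|>s)\|\,ds\leq C'r^2u(r).
\]
It follows that
\[
\limsup_n\,n\,\bigl\|E\bigl[|g|^2(X/r_n)\one(|X|\leq\delta r_n)\bigr]\bigr\|\leq C''\delta^{2-\alpha}.
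\]
Let $W$ be basic of length at least $2$. Multiply its letters by a continuous cutoff with values in $[0,1]$ that vanishes near $0$ and equals $1$ outside $[-\delta,\delta]$. The inner letters change by at most $\delta$ in uniform norm. By \eqref{cs} and the last estimate, $nEW(X/r_n)$ changes by $O(\delta^{1-\alpha/2})$ for large $n$. So does $\EE W(a)$, by \eqref{radial}. Hence \eqref{rv} holds for $W$.

Since $\gamma_n=n\re\psi_{X/r_n}(i)$, formulas \eqref{key}, \eqref{cs} and Lemma \ref{dict}(i) give $n\psi_{X/r_n}-\gamma_n\to\phi_{a,0}$ on $D_1$. The sequence is locally bounded by \eqref{harn}, so it converges on $\Omega$. By \eqref{index} and Lemma \ref{scal}, we may replace $\psi$ by $h$, and $\beta_n=\gamma_n/n\to0$. For $X_n=X/r_n-\beta_n$, relation \eqref{affine} and equicontinuity give $nh_{X_n}\to\phi_{a,0}$. Now apply Proposition \ref{crit}.
\end{proof}

\subsection{Recovering the spectral datum}

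By a \emph{semicircular} variable we mean one with Voiculescu transform $\gamma+\eta(w^{-1})$, where $\gamma\in\cB$ is selfadjoint and $\eta:\cB\to\cB$ is completely positive with $\tau(\eta(b)b')=\tau(b\eta(b'))$. Every such pair $(\gamma,\eta)$ occurs (\cite{voi95}, \cite{shl}).

\begin{thm}\label{nec}
Suppose that \eqref{attr} holds, with $X$ and $Y$ tight and $Y\notin\cB$. Then either $Y$ is semicircular, or $Y$ is distributed as $Y_{a,\gamma}$ for some $\gamma$ and some minimal $\alpha$-datum. In the second case $X$ is regularly varying along $r_n$ with this datum.
\end{thm}

\begin{proof}
\emph{Step 1: the index.} Put $\beta_n=\gamma_n/n$ and $X_n=X/r_n-\beta_n$. By Proposition \ref{crit}, $nh_{X_n}$ and $n\psi_{X_n}$ converge to the Voiculescu transform $\phi$ of $Y$. If $\im\phi(i)=0$, then $\phi$ is constant by \eqref{harn}, and $Y\in\cB$. So $\im\phi(i)\neq0$.

We have $Eg(X_n)\to0$, so $X_n\to0$ in measure. If $r_n$ had a bounded subsequence, then $X-r_n\beta_n\to0$ in measure along it. Then $X$ would be affiliated with $\cB$, hence in $\cB$ by tightness, and $\im h_{X_n}(i)=0$, a contradiction. Thus $r_n\to\infty$ and $Eg(X/r_n)\to0$. Apply $E$ to the resolvent identity
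\[
g(X_n)-g(X/r_n)=i\bigl(1+g(X_n)\bigr)\beta_n\bigl(1+g(X/r_n)\bigr).
\]
With \eqref{cs} this gives $(1-o(1))\|\beta_n\|\leq o(1)$, so $\beta_n\to0$. By \eqref{affine}, $nh_{X/r_n}(w)-\gamma_n=nh_{X_n}(w-\beta_n)$ is locally bounded and converges to $\phi(w)$. Lemma \ref{scal} now provides $C>0$ and $\alpha\in(0,2]$.

\emph{Step 2: the case $\alpha=2$.} Here $n\tau[X_n^2/(y^2+X_n^2)]\to Cy^{-2}$. Write $g_n=g(X_n)$. Since
\[
\frac{4t^2}{4+t^2}-\frac{t^2}{1+t^2}\geq\frac34|g(t)|^4,
\]
we get $\|g_n\|_4^4=o(1/n)$, while $\|g_n\|_2^2=O(1/n)$. By \eqref{diff} and H\"older's inequality,
\[
n\|g_n(Q_{X_n}(w)-Q_0(w))g_n\|_1\leq C(w)\,n\|g_n\|_2\|g_n\|_4^2\to0 .
\]
As $Q_0(w)=-i-w^{-1}$, we obtain $\phi(w)=\phi(i)-\lim nE[g_n(i+w^{-1})g_n]$ in $L^1$. For $w\in\Omega_i$ the elements $i+w^{-1}$ fill a neighbourhood of $0$, so $\eta(b)=-\lim nE[g_nbg_n]$ exists in $L^1$ for every $b$. It lies in $\cB$ by \eqref{cs}, and $\tau(\eta(b)b')=\tau(b\eta(b'))$. Since $g+\bar g=-2|g|^2$, we also have $\eta(b)=\lim nE[g_n^*bg_n]$. So $\eta$ is completely positive and $\eta(1)=-\im\phi(i)$. Hence $\phi(w)=\re\phi(i)+\eta(w^{-1})$, and $Y$ is semicircular.

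\emph{Step 3: the L\'evy functional.} From now on $\alpha<2$, and $Z_n=X/r_n$. By Lemma \ref{scal}, $n\psi_{Z_n}-\gamma_n\to\phi$. By Lemma \ref{dict}(ii), the norm limit
\[
\nu(W)=\lim_n nEW(Z_n)
\]
exists for basic words of length at least $2$. By \eqref{cs} and the Stone--Weierstrass theorem it exists for all words of length at least $2$. From $n\tau[Z_n^2/(y^2+Z_n^2)]\to Cy^{-\alpha}$, at $y=\delta$ and $y=1/\delta$, we get
\begin{equation}\label{ends}
\limsup_n\,n\tau\bigl[|g|^2(Z_n)\,\one(|Z_n|\notin[\delta,1/\delta])\bigr]\leq2C(\delta^{2-\alpha}+\delta^\alpha).
\end{equation}

Let $\cW$ be the span of the compactly supported words in the algebraic free product of $\cB$ and $\C1+C_c(\R\setminus\{0\})$. It is a $*$-ideal, spanned by products of its own elements. For $\lambda>0$, let $\Delta_\lambda$ be the automorphism that fixes $\cB$ and sends $f$ to $f(\lambda\,\cdot)$. Take $m=\lfloor\lambda^{-\alpha}n\rfloor$. By \eqref{rn}, $\lambda Z_n=\lambda_nZ_m$ with $\lambda_n\to1$. Since $(\Delta_{\lambda_n}f-f)/g\to0$ uniformly for $f\in C_c(\R\setminus\{0\})$, inequality \eqref{cs} gives
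\begin{equation}\label{homog}
\nu\circ\Delta_\lambda=\lambda^\alpha\nu\quad\text{on }\cW .
\end{equation}

\emph{Step 4: the semifinite algebra.} The functional $\tau\circ\nu$ is a positive trace on $\cW$. Left multiplication by any element of the free product is bounded for the associated seminorm, because its evaluations at the $Z_n$ are uniformly bounded. So the quotient of $\cW$ by the null space is a Hilbert algebra. Let $\cA$ be its left von Neumann algebra and $\Tr$ the natural faithful normal semifinite trace \cite[I.5--I.6]{dixmier}. Left multiplication defines a representation $\pi$ of the free product, with values in $\cA$ since it commutes with right multiplications. The algebra $\pi(\cW)$ is $\sigma$-weakly dense in $\cA$, and $\Tr\circ\pi=\tau\circ\nu$ on $\cW$.

The restriction $\pi|_\cB$ is normal, since $\langle\pi(b)x,x\rangle=\tau(b\,\nu(xx^*))$. There is a unique selfadjoint $a$ affiliated with $\cA$ such that $\pi(f)=f(a)$ for $f\in C_c(\R\setminus\{0\})$. By monotone convergence $\Tr|g|^2(a)\leq C$, so $a$ is measurable. We claim that
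\begin{equation}\label{ident}
\tau(b\,\nu(W))=\Tr(\pi(b)W(a))
\end{equation}
for all words of length at least $2$. Multiply each letter by a cutoff in $C_c(\R\setminus\{0\})$, with values in $[0,1]$, that equals $1$ for $\delta\leq|t|\leq1/\delta$. The resulting word satisfies \eqref{ident}. Changing one letter alters the trace of a word by at most a constant times the $2$-norm of the change times the $2$-norm of another letter. By \eqref{ends} on the left side, and dominated convergence on the right side, the errors vanish as $\delta\to0$. This proves \eqref{ident}. For $W=\bar gg$ we have $\nu(W)=-\im\phi(i)$, a non-zero element of $\cB$. Hence $a\neq0$ and \eqref{bdd} holds.

\emph{Step 5: duality.} By \eqref{homog}, the maps $\lambda^{-\alpha/2}\Delta_\lambda$ extend to a strongly continuous unitary group on $L^2(\cA)$. With $\lambda=e^{-s/\alpha}$, it implements a flow $\theta$ on $\cA$ that fixes $\pi(\cB)$ and satisfies
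\[
\Tr\circ\theta_s=e^{-s}\Tr,\qquad\theta_s(a)=e^{-s/\alpha}a .
\]
Let $\cN=\cA^\theta$. Then $(\cA,\Tr,\theta)$ is the core of $\cN$. This is a form of Takesaki duality \cite{takesaki}, and we include the argument for the present case.

Choose a maximal family of non-zero positive measurable operators $H_j$ with orthogonal supports and $\theta_s(H_j)=e^{-s}H_j$. Let $e\in\cN$ be the complement of the sum of the supports. By maximality, $e\pi(b)|a|^\alpha\pi(b)^*e=0$ for all $b$. So $e\pi(\cW)=0$ and $e=0$. Thus $H=\bigoplus H_j$ is non-singular, and $\theta_s(H^{it})=e^{-ist}H^{it}$. By Landstad's theorem \cite{landstad}, $\cA$ is the crossed product of $\cN$ by $\operatorname{Ad}H^{it}$, with dual action $\theta$. The faithful normal semifinite weight $\Tr(H\,\cdot)$ is $\theta$-invariant, so by \cite{haagdual} it is dual to such a weight $\omega$ on $\cN$. Its modular group $\operatorname{Ad}H^{it}$ therefore restricts to $\sigma^\omega$, and $\Tr$ is the canonical trace.

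Hence $(\cN,\pi,a)$ is a minimal $\alpha$-datum, and \eqref{ident} says that $\nu(W)=\EE W(a)$. This includes \eqref{rv}. By \eqref{key} and Lemma \ref{dict}(i), it also gives $\phi=\phi_{a,\gamma}$ on $D_1$, with $\gamma=\re\phi(i)$. The equality extends to $\Omega$ by analyticity.
\end{proof}

\section{The classification of free stable laws}

\subsection{Stable laws and domains of attraction: scalar case}

The results of \cite{BV} and \cite{BP} can be summarized as follows. A freely stable law on $\R$ is either semicircular, or is given by an index $\alpha\in(0,2)$, a shift and two weights $\mu_\pm\geq0$, not both zero. In the second case, $X$ is attracted to it exactly when $n\tau\one(\pm X>r_nt)\to\mu_\pm t^{-\alpha}$ for all $t>0$. In the language of Definition \ref{datum}, $\cB=\C$ and $\cN$ is $\C$ or $\C^2$.

\subsection{Tuples of variables}\label{sectup}

The distribution of a tuple $(X_1,\dots,X_d)$ of selfadjoint operators affiliated with $(\cM,\tau)$ is the family of numbers $\tau(f_1(X_{j_1})\cdots f_k(X_{j_k}))$, with $f_l\in C(\widehat\R)$. Attraction and stability are defined by \eqref{attr}, with scalar freeness and shifts in $\R^d$.

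Every tracial algebra containing $\cB=M_d(\C)$ has the form $M_d(\cM)$. So tuples are the same as the variables $\diag(X_1,\dots,X_d)$ over $\cB$, namely those that commute with the diagonal matrices. This property depends only on the distribution and passes to limits. Distributions, convergence and free copies have the same meaning in both descriptions.

A \emph{datum for tuples} consists of $\cN$ and selfadjoint $a_1,\dots,a_d\in L^\alpha(\cN)$, not all zero. It gives the $\alpha$-datum $a=\diag(a_1,\dots,a_d)\in L^\alpha(M_d(\cN))$. This is minimal exactly when the products of the $f(a_j)$, $f\in C_c(\R\setminus\{0\})$, span a $\sigma$-weakly dense subspace of the core $\cA$ of $\cN$. In that case we call $\cN$ the \emph{spectral algebra} of $Y_{a,\gamma}$. The classical parameters give the abelian examples: $\cN$ is $L^\infty$ of a finite measure on the unit sphere, and the $a_j$ are the coordinates.

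\begin{lemma}\label{model}
For a datum for tuples, let $v=(\sum_ja_j^2)^{1/2}$, $p_\delta=\one(v>\delta)$ and $p=p_{\|v\|_\alpha}$, so that $\Tr p=1$. The tuple $X_j=pa_jp$ in $(p\cA p,\Tr)$ is regularly varying along $n^{1/\alpha}$ with datum $a$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_k\in C(\widehat\R)$ vanish on $[-\epsilon,\epsilon]$. Applying $\theta_s$ with $e^{-s}=n$ gives
\[
n\Tr\prod_lf_l(n^{-1/\alpha}X_{j_l})=\Tr\prod_lf_l(p_\delta a_{j_l}p_\delta),\qquad\delta=n^{-1/\alpha}\|v\|_\alpha .
\]
Since $\|a_j(1-p_\delta)\|\leq\delta$, we have $\|a_j-p_\delta a_jp_\delta\|\leq2\delta$. So $f_l(p_\delta a_jp_\delta)\to f_l(a_j)$ in norm. The supports of these operators have trace at most $\Tr\one(|a_j|>\epsilon)$, so the convergence also holds in $L^1$.
\end{proof}

\subsection{Main results}

\begin{thm}\label{main}
Let $\cB$ be a tracial von Neumann algebra and let $Y\notin\cB$ be a tight variable. The following are equivalent:
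\begin{enumerate}
\item $Y$ is stable.
\item Some tight variable is attracted to $Y$.
\item Either $Y$ is semicircular, or its Voiculescu transform is
\[
\phi(w)=\gamma+\EE\Bigl[w(w-a)^{-1}w-w-\frac a{1+a^2}\Bigr]
\]
for some $\alpha\in(0,2)$, selfadjoint $\gamma\in\cB$ and minimal $\alpha$-datum $(\cN,\pi,a)$.
\end{enumerate}
This formula is a bijection between the non-semicircular tight stable distributions and the triples formed by $\alpha$, $\gamma$ and an isomorphism class of minimal $\alpha$-data. A tight variable is attracted to such a law, with constants $r_n$, if and only if it is regularly varying along $r_n$ with the corresponding datum.
\end{thm}

\begin{proof}
A stable variable is attracted to itself, so (1) implies (2). Theorem \ref{nec} shows that (2) implies (3). Semicircular variables are stable with $r_n=\sqrt n$, so (3) implies (1) by Theorem \ref{exist}. By \eqref{index}, no $Y_{a,\gamma}$ is semicircular. The bijection now follows from Theorem \ref{exist}, and the last statement from Proposition \ref{suff} and Theorem \ref{nec}.
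\end{proof}

Recall that an algebra is QWEP if it is a quotient of a C$^*$-algebra with the weak expectation property. We need the following results of Kirchberg \cite{kirchberg}; see \cite[Sections 4 and 6]{ozawa}. A tracial von Neumann algebra with separable predual is QWEP if and only if it is \emph{embeddable}, meaning that it embeds in a tracial ultraproduct of matrix algebras. The QWEP passes to corners, to ranges of conditional expectations, to crossed products by $\R$, and to $\sigma$-weak closures of increasing unions. Passing to Cayley transforms shows that a tuple generates an embeddable algebra exactly when it is a limit in distribution of tuples of hermitian matrices.

\begin{thm}\label{tuples}
\emph{(i)} The non-constant limits of normalized sums of free copies of a $d$-tuple are exactly the stable tuples. They are the semicircular families and the tuples $Y_{a,\gamma}$, where $0<\alpha<2$, $\gamma\in\R^d$ and $a_1,\dots,a_d\in L^\alpha(\cN)$ form a minimal datum. These parameters are unique up to isomorphism.

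\emph{(ii)} Let $d\geq2$ and $0<\alpha<2$. Every properly infinite von Neumann algebra with separable predual is the spectral algebra of a stable $d$-tuple of index $\alpha$. Every stable $d$-tuple of index $\alpha$ is a limit of such tuples whose spectral algebra is a factor of type $\mathrm{III}_1$.

\emph{(iii)} A stable tuple of index $\alpha<2$ is a limit in distribution of tuples of hermitian matrices if and only if its spectral algebra is QWEP.
\end{thm}

\begin{proof}
(i) Apply Theorem \ref{main} with $\cB=M_d(\C)$. A tuple that is semicircular over $\cB$ has no free cumulants of order above $2$, so it is a semicircular family. Otherwise the algebra of its datum has the form $M_d(\cN)$. For a diagonal matrix $e$ and a letter $f$ vanishing near $0$, relation \eqref{rv} applied to $[f,e]^*[f,e]$ gives $[f(a),e]=0$. So $a$ is diagonal. Conversely, if $a$ is diagonal, then $Y_{a,0}$ is a limit of tuples by Lemma \ref{model} and Proposition \ref{suff}, hence is a tuple. Its shift by $\gamma$ is a tuple exactly when $\gamma$ is diagonal. For the same reason, the shifts in the stability relation are diagonal.

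(ii) Let $\cP$ be properly infinite with separable predual. Then $\cP\cong M_3(\cP)$, and $\cP$ is generated by two selfadjoint elements $x_1,x_2$ \cite{wogen}. Let $H\in L^1(\cP)$ be the density of a faithful normal state, and put $\xi=H^{1/(2\alpha)}$. Take any selfadjoint $a_1,\dots,a_d\in L^\alpha(\cP)$, possibly all zero, and let $e\in\cP$ be the kernel projection of $a_1$. For $\epsilon>0$, define elements of $L^\alpha(M_3(\cP))$ by
\[
a_1'=\begin{bmatrix}a_1+\epsilon e\xi^2e&0&0\\0&0&0\\0&0&0\end{bmatrix},\qquad
a_2'=\begin{bmatrix}a_2&\epsilon\xi^2&0\\ \epsilon\xi^2&\epsilon\xi x_1\xi&\epsilon\xi^2\\0&\epsilon\xi^2&\epsilon\xi x_2\xi\end{bmatrix},
\]
and $a_j'=\diag(a_j,0,0)$ for $j>2$. Let $\cA'$ be the $\sigma$-weakly closed algebra generated by the $f(a_j')$, $f\in C_c(\R\setminus\{0\})$. It contains the support $e_{11}$ of $a_1'$. So it contains the polar part $e_{21}$ of $a_2'e_{11}-e_{11}a_2'e_{11}=\epsilon\xi^2e_{21}$, and in the same way it contains $e_{32}$. Thus $\cA'$ contains all the matrix units, and $\xi$ and $\xi x_j\xi$ are affiliated with it. Cutting by spectral projections of $\xi$ shows that $x_1,x_2\in\cA'$. Since $\cP$ and the $H^{it}$ generate the core of $\cP$, the datum $a'$ is minimal. Its spectral algebra is $M_3(\cP)\cong\cP$.

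Now let $a$ be any minimal datum for tuples. Its spectral algebra $\cN$ has separable predual, because $L^2(\cA)$ is separable. The free product $\cP$ of $\cN$ with the injective $\mathrm{III}_1$ factor, with respect to faithful normal states, is a $\mathrm{III}_1$ factor \cite{ueda}. It contains $\cN$ with a faithful normal expectation. This gives a trace preserving inclusion of cores, and $L^\alpha(\cN)\subseteq L^\alpha(\cP)$. Form $a'$ as above, and regard $a$ as placed in the upper left corner, which does not change $\phi_{a,\gamma}$. Then $\|a'-a\|_\alpha\to0$ as $\epsilon\to0$.

By the resolvent identity, the $s$-th generalized singular number of $g(a')-g(a)$ is at most $\min(2,s^{-1/\alpha}\|a'-a\|_\alpha)$. As $\alpha<2$, it follows that $\|g(a')-g(a)\|_2\to0$. By \eqref{diff}, \eqref{phi} and H\"older's inequality, $\phi_{a',\gamma}\to\phi_{a,\gamma}$ pointwise in $L^1$, hence in norm since $\dim\cB<\infty$. These maps are uniformly admissible by \eqref{unif}, so Lemma \ref{cont} gives $Y_{a',\gamma}\to Y_{a,\gamma}$.

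(iii) Suppose that $\cN$ is QWEP. Then so are its core $\cA$ and the corner $p\cA p$ of Lemma \ref{model}, which is therefore embeddable. Free products of embeddable algebras are embeddable \cite{voi98}. So the normalized sums of free copies of $(pa_jp)_j$ are limits of matrices. By Proposition \ref{suff}, so is $Y_{a,\gamma}$.

Conversely, suppose that $Y=Y_{a,\gamma}$ generates an embeddable algebra $\cM$. Since $Y$ is attracted to itself, it is regularly varying along $r_n=n^{1/\alpha}$ with datum $a$. Fix $\delta>0$ and let $e_n=\bigvee_j\one(|Y_j|>\delta r_n)$. The sequence $n\tau(e_n)$ is bounded and bounded away from $0$. Let $K$ be its limit along a free ultrafilter. Let $\cA_\delta$ be the $\sigma$-weakly closed algebra generated by the $f(a_j)$, for $f\in C_c(\R\setminus[-\delta,\delta])$. The trace $\Tr$ is finite on it. By \eqref{rv}, the assignment
\[
f(a_j)\mapsto\bigl(f(Y_j/r_n)\bigr)_n
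\]
into the tracial ultraproduct of the algebras $e_n\cM e_n$ multiplies the trace of every product by $1/K$. So it extends to an embedding of $\cA_\delta$, possibly non-unital. Hence $\cA_\delta$ is embeddable, and so QWEP. By minimality, $\cA$ is the $\sigma$-weak closure of the increasing union of the $\cA_\delta$, so $\cA$ is QWEP. Averaging $\theta$ with an invariant mean on $\R$ gives a conditional expectation of $\cA$ onto $\cN$. Thus $\cN$ is QWEP.
\end{proof}

\begin{cor}
For every $\alpha\in(0,2)$ there is a freely stable pair of index $\alpha$ that is not a limit in distribution of pairs of hermitian matrices.
\end{cor}

\begin{proof}
By \cite{mip} there is a non-embeddable $\mathrm{II}_1$ factor with separable predual. Its tensor product with $B(\ell^2)$ is properly infinite and not QWEP. Apply parts (ii) and (iii) of Theorem \ref{tuples}.
\end{proof}

\end{document}
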